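# A short proof of De Thélin's theorem on the concentration of genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Thélin proved that, for a generic endomorphism $f$ of $\mathbb P^2$ of degree $d$, the genus of $f^{-n}(L)$ away from the support of the Green measure is at most $d^{n+o(n)}$, uniformly in the line $L$. We give a short proof that follows the hyperbolic area of $f^{-n}(L)$ instead of its handles. It needs no cell decomposition, no entropy and no currents.

## 1. Introduction

Let $f$ be a holomorphic endomorphism of $\mathbb P^2=\mathbb P^2(\mathbb C)$ of degree $d\ge2$. Let $\mathrm{Crit}$ be its critical curve and $J$ the support of its Green measure $\mu$. All we use about $J$ is that it is compact and nonempty, and that $f^{-1}(J)\subset J$.

The main theorem of [DT] is the following.

**Theorem A** (De Thélin [DT, Théorème 2]). *Suppose that $f$ is generic, in the sense that*
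$$\mathrm{Crit}\cap f^i(\mathrm{Crit})\cap f^j(\mathrm{Crit})=\emptyset\qquad\text{for all }0<i<j.\tag{G}$$
*Then, for every neighbourhood $U$ of $J$,*
$$\limsup_{n\to\infty}\frac1n\log\max_{L\in(\mathbb P^2)^*}\operatorname{genus}\big(f^{-n}(L)\setminus U\big)\le\log d .$$

Condition (G) is the definition of "generic" in [DT, §2.3], where its genericity is attributed to Fornæss and Sibony [FS1]. See also the remark in §6.

### Previous work

To my knowledge, De Thélin's proof is the only one in the literature. It has two parts.

1. It bounds the number of preimages of a point outside $U$. This combines a localized form of Gromov's entropy estimate, based on the Green current and Lelong's inequality, with a Misiurewicz–Przytycki construction of separated sets.
2. It deduces the genus bound by cutting $f^{-n}(L)$ into discs and annuli. At each pull-back, the cells containing too many critical values are doubled, punctured and cut again using the thick–thin decomposition. The edges are then perturbed so that most of their lifts are short.

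Daurat [Da, §8] discusses this proof and the difficulty caused by large handles. The first part also follows from the pluripotential estimates of Dinh and Sibony [DS1, Corollary 1.2]. Dujardin [Du2] showed that a genus bound $O(d^n)$ cannot hold for all $f$, even for generic lines.

### What is new

The contribution of this paper is the proof. The second part above is replaced by two short observations.

* The genus of a region is bounded by the hyperbolic area of a larger region plus the Dirichlet energy of a cut-off function (Lemma 1). The size of the handles plays no role.
* The hyperbolic area form of $f^{-k}(L)$ is the pull-back of that of $f^{-(k-1)}(L)$ plus a *nonnegative* form of mass $O(d^k)$ (Lemma 2).

These reduce the genus bound to a count of preimages, for every $f$ and every $L$. We obtain that count from one length–area estimate (Lemmas 3 and 4). The result is the following form of Theorem A.

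**Theorem B.** *Let $m\ge1$ and $M\ge2$. Suppose that the local degree of $f^m$ is at most $M$ at every point, and put $\lambda=M^{1/m}$. For every neighbourhood $U$ of $J$ there is a constant $C$ such that, for all $n\ge0$ and all lines $L$,*
$$\operatorname{genus}\big(f^{-n}(L)\setminus U\big)\le C\,d^n\lambda^n .$$

*Theorem B implies Theorem A.* Under (G), a forward orbit meets $\mathrm{Crit}$ at most twice. The local degree of $f$ is $1$ off $\mathrm{Crit}$ and at most $d^2$ on it, and local degrees multiply under composition. So Theorem B applies with $M=d^4$ and any $m$. The upper limit in Theorem A is therefore at most $(1+4/m)\log d$. Let $m\to\infty$. ∎

### Sources of ideas

Reducing genus to preimages of points, and lifting meridians that end on $J$, are ideas from [DT]. Length–area estimates for inverse branches in $\mathbb P^2$ go back to Briend and Duval [BD]. Applying Riemann–Hurwitz one iterate at a time is a standard way to bound the *total* genus [Du1]. Iterating a Łojasiewicz inequality, as in Lemma 3, is a device from [FS2] and [DS1]. The principle that Schwarz's lemma gives the sign of a change in hyperbolic area, while Gauss–Bonnet gives its mass, has recently been used for other problems by Ye [Y] and Drach [Dr]. No result of these papers is used in the proof of Theorem B.

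## 2. Conventions and classical facts

The letter $C$ denotes constants that may depend on $f,m,M$ and on the chosen neighbourhoods and cut-off functions. They never depend on the number of iterations, the line or the point under consideration.

**Curves and genus.** Let $X_n=X_n(L)$ be the normalization of the reduced curve $f^{-n}(L)$. For generic $L$ it is $f^{-n}(L)$ itself. The curve has degree at most $d^n$, so $X_n$ is a compact Riemann surface with at most $d^n$ components. The natural map $X_n\to\mathbb P^2$ is injective off a finite set. We pull back functions and subsets of $\mathbb P^2$ to $X_n$ without changing notation.

A *handle* is a smoothly embedded compact surface of genus one with one boundary circle. The genus of a subset of a surface is the largest number of disjoint handles it contains. For a subsurface this is the usual genus, summed over components. By $\operatorname{genus}(f^{-n}(L)\setminus U)$ we mean the genus of $X_n\setminus U$.

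**Energy.** The Dirichlet energy $\mathcal E_X(\varphi)=\int_X|\nabla\varphi|^2\,dA$ of a function on a Riemann surface $X$ is the same for all conformal metrics. The Fubini–Study area of a plane curve is proportional to its degree. Hence, for a fixed smooth function $\varphi$ on $\mathbb P^2$,
$$\mathcal E_{X_n}(\varphi)\le\|\nabla\varphi\|_\infty^2\operatorname{area}\big(f^{-n}(L)\big)\le Cd^n.\tag{1}$$

**Hyperbolic area.** Let $\nu_X$ be the area form of the complete conformal metric of curvature $-1$ on $X$. We define it component by component, and set it equal to $0$ on spheres and tori. We use three textbook facts.

* *Schwarz's lemma.* If $h:X\to Y$ is holomorphic, then $h^*\nu_Y\le\nu_X$.
* *Gauss–Bonnet.* If $X$ is compact and connected, then $\nu_X(X)=2\pi\max(-\chi(X),0)$.
* *Core and funnels* (see [Bo, Chapter 2]). Let $W$ be a connected open subset of a compact Riemann surface, bounded by finitely many disjoint smooth Jordan curves, with $\chi(W)<0$. In its own hyperbolic metric, $W$ is the union of a compact core of area $-2\pi\chi(W)$ and one funnel for each boundary curve. A funnel is a half-cylinder $[0,\infty)\times\mathbb R/\ell\mathbb Z$ with metric $dr^2+\cosh^2r\,dt^2$.

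## 3. Genus is bounded by area and energy

**Lemma 1.** *Let $X$ be a compact connected Riemann surface. Let $\varphi:X\to[0,1]$ be a smooth function that vanishes in a neighbourhood of $g$ disjoint handles. Then*
$$2\pi(g-2)\le\nu_X(\{\varphi<1\})+4\,\mathcal E_X(\varphi).$$

*Proof.* We may assume $g\ge3$, so $X$ is hyperbolic. Let $W$ be the complement of the handles. It is connected, because each handle has connected boundary. Moreover
$$\chi(W)=\chi(X)+g\le2-g<0 .$$
So the core of $W$ has area $\nu_X(X)-2\pi g$.

The function $\varphi$ has compact support in $W$, so in each funnel it vanishes for large $r$. Fix $t$. Integration by parts, the bound $\sinh r\le\cosh r$ and Cauchy–Schwarz give
$$I:=\int_0^\infty\varphi^2\cosh r\,dr=-2\int_0^\infty\varphi\,\partial_r\varphi\,\sinh r\,dr\le2\sqrt I\,\Big(\int_0^\infty(\partial_r\varphi)^2\cosh r\,dr\Big)^{1/2}.$$
Thus $I\le4\int_0^\infty(\partial_r\varphi)^2\cosh r\,dr$. Integrating in $t$, we see that the funnels together contribute at most $4\mathcal E_X(\varphi)$ to $\int_W\varphi^2\,d\nu_W$. Schwarz's lemma for the inclusion $W\subset X$ now gives
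$$\nu_X(\{\varphi=1\})\le\int_W\varphi^2\,d\nu_W\le\nu_X(X)-2\pi g+4\,\mathcal E_X(\varphi).$$
Rearranging proves the lemma. ∎

## 4. The area created by one pull-back

The map $f$ lifts to holomorphic maps $X_k\to X_{k-1}$, nonconstant on each component, which we also denote by $f$. Write $\nu_k=\nu_{X_k}$.

**Lemma 2.** *For $k\ge1$, the form $\sigma_k=\nu_k-f^*\nu_{k-1}$ is nonnegative and has total mass at most $Cd^k$.*

*Proof.* Nonnegativity is Schwarz's lemma.

Let $Y$ be a component of $X_k$, and $Z\subset\mathbb P^2$ the corresponding irreducible curve. Then $f$ maps $Y$ onto a component $Y'$ of $X_{k-1}$, with some degree $b\le d^2$ and total ramification $\rho$. Riemann–Hurwitz gives $-\chi(Y)=-b\chi(Y')+\rho$. By Gauss–Bonnet,
$$\sigma_k(Y)=2\pi\max(-b\chi(Y')+\rho,\,0)-2\pi\max(-b\chi(Y'),\,0)\le2\pi\rho .$$
The degrees of the curves $Z$ add up to at most $d^k$, so it suffices to show that $\rho\le C\deg Z$.

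Suppose $Z\not\subset\mathrm{Crit}$. Since $f$ is a local biholomorphism of $\mathbb P^2$ off $\mathrm{Crit}$, the map $Y\to Y'$ ramifies only at points lying over $\mathrm{Crit}$. By Bézout's theorem there are at most $3(d-1)\deg Z$ such points. Each contributes less than $d^2$ to $\rho$.

Otherwise $Z$ is one of the finitely many components of $\mathrm{Crit}$. The map $Y\to Y'$ is the normalization of $f:Z\to f(Z)$, so $\rho$ is bounded in terms of $f$ alone. ∎

## 5. Counting preimages

In this section $m,M,\lambda$ are as in Theorem B. We use the chordal distance on $\mathbb P^2$: if $u$ is a unit vector, $\operatorname{dist}([u],[v])$ is the Euclidean distance from $u$ to the line $\mathbb Cv$. All distances are then at most $1$.

**Lemma 3.** *For every $\gamma>0$ there is $C$ such that every path $E$ in $\mathbb P^2$ with $\operatorname{diam}E\ge\gamma$ satisfies*
$$\operatorname{diam}f^n(E)\ge\exp(-C\lambda^n)\qquad\text{for all }n\ge0.$$

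*Proof.* Put $F=f^m$. We first prove a classical Łojasiewicz inequality: there is $c\in(0,1]$ such that, for every path $E$,
$$\operatorname{diam}F(E)\ge c\,(\operatorname{diam}E)^M.\tag{2}$$

Each point has a coordinate neighbourhood $B$ on which $F$ is a branched covering of a ball, of some degree $b\le M$. Let $w$ be either coordinate function on $B$. Counting preimages with multiplicity, set
$$P(t,y)=\prod_{q\in B,\ F(q)=y}\big(t-w(q)\big).$$
This function is holomorphic in $(t,y)$. If $E$ lies in a fixed smaller neighbourhood $B_0\Subset B$ and $p,p_0\in E$, then
$$\big|P(w(p),F(p_0))\big|=\big|P(w(p),F(p_0))-P(w(p),F(p))\big|\le C\operatorname{diam}F(E).$$
So $w(E)$ is covered by the $b$ closed discs of radius $(C\operatorname{diam}F(E))^{1/b}$ centred at the roots of $P(\cdot,F(p_0))$. Being connected, $w(E)$ has diameter at most $2b$ times this radius. This proves (2) for paths in $B_0$.

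By compactness, (2) holds for all paths of diameter at most some $\delta\in(0,1)$. An arbitrary path $E$ has a subpath of diameter $\delta\operatorname{diam}E$. So (2) holds in general after replacing $c$ by $c\delta^M$.

Since $M\ge2$, (2) implies $c\operatorname{diam}F(E)\ge(c\operatorname{diam}E)^M$. If $\operatorname{diam}E\ge\gamma$, induction gives
$$\operatorname{diam}F^j(E)\ge(c\gamma)^{M^j}.$$
Take $j=\lceil n/m\rceil$, so that $M^j\le M\lambda^n$. The lemma follows because $F^j=f^{jm-n}\circ f^n$ and the maps $f^0,\dots,f^{m-1}$ have a common Lipschitz constant. ∎

For an open neighbourhood $V$ of $J$, put
$$N_n(V)=\max_{x\in\mathbb P^2}\#\big(f^{-n}(x)\setminus V\big).$$

**Lemma 4.** *For all $n\ge0$ we have $N_n(V)\le Cd^n\lambda^n$.*

*Proof.* Choose $\gamma>0$ and a smooth function $\psi$ on $\mathbb P^2$ that equals $1$ within distance $\gamma$ of $J$ and equals $0$ within distance $\gamma$ of $\mathbb P^2\setminus V$. By Lemma 3 we can take $R=C\lambda^n$ such that, for every path $E$,
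$$\operatorname{diam}f^n(E)\le2e^{-R}\quad\Longrightarrow\quad\operatorname{diam}E<\gamma.\tag{3}$$

Suppose $x$ has $N>0$ preimages under $f^n$ outside $V$. Then $x\notin J$. Pick $a\in J$, and write $x=[u]$ and $a=[v]$ with unit vectors $u,v$. Parametrize the line $\Lambda$ through $x$ and $a$ by $z\mapsto[u+zv]$. The point with parameter $z$ is within distance $|z|$ of $x$ and within distance $1/|z|$ of $a$.

Consider the branched covering $f^n:X_n(\Lambda)\to\Lambda$. For all but finitely many $\theta\in[0,2\pi)$, the meridian $z=e^{s+i\theta}$, $s\in\mathbb R$, contains no branch value. Its preimage is then a disjoint union of lifts. Each lift runs from a point over $x$, at $s=-\infty$, to a point over $a$, at $s=+\infty$. Every point over $x$ is the start of at least one lift. So at least $N$ lifts start outside $V$, and they all end in $f^{-n}(a)\subset J$.

On each of these lifts, the two end pieces $s\le-R$ and $s\ge R$ have diameter less than $\gamma$ in $\mathbb P^2$, by (3). Hence $\psi=0$ at $s=-R$ and $\psi=1$ at $s=R$. By Cauchy–Schwarz,
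$$\int_{-R}^R(\partial_s\psi)^2\,ds\ge\frac1{2R}.$$
Off a finite set, $s+i\theta$ is a local holomorphic coordinate on $X_n(\Lambda)$. Summing over the lifts, integrating in $\theta$ and using (1), we get
$$\frac{\pi N}{R}\le\mathcal E_{X_n(\Lambda)}(\psi)\le Cd^n .$$
Since $R=C\lambda^n$, this proves the lemma. ∎

## 6. Proof of Theorem B

Choose a smooth function $\varphi:\mathbb P^2\to[0,1]$ that has compact support in the interior of $U$ and equals $1$ on an open neighbourhood $V$ of $J$. It vanishes near every handle contained in $X_n\setminus U$. Apply Lemma 1 to each of the at most $d^n$ components of $X_n$, add the results, and use (1):
$$\operatorname{genus}(X_n\setminus U)\le\frac1{2\pi}\,\nu_n(X_n\setminus V)+Cd^n .$$

Since $X_0=L$ is a sphere, $\nu_0=0$. The definition of $\sigma_k$ therefore telescopes to
$$\nu_n=\sum_{k=1}^n(f^{n-k})^*\sigma_k .$$
All but finitely many points of $X_k$ have at most $N_{n-k}(V)$ preimages in $X_n\setminus V$. As $\sigma_k$ is a smooth nonnegative form, change of variables and Lemma 2 give
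$$\int_{X_n\setminus V}(f^{n-k})^*\sigma_k\le N_{n-k}(V)\,\sigma_k(X_k)\le Cd^kN_{n-k}(V).$$
So far we have used no hypothesis on $f$ or $L$, and we have shown that
$$\operatorname{genus}\big(f^{-n}(L)\setminus U\big)\le Cd^n+C\sum_{k=1}^nd^k\,N_{n-k}(V).$$
By Lemma 4, and because $\lambda>1$, the right-hand side is at most
$$Cd^n+Cd^n\sum_{k=1}^n\lambda^{n-k}\le Cd^n\lambda^n .$$
This proves Theorem B, and with it Theorem A. ∎

**Remark on genericity.** We used (G) only to bound the local degrees of all iterates by a single constant. One can check directly that this weaker property is generic (compare [DS2, Lemma 5.4.5]).

For each $m$, the maps $f$ for which all local degrees of $f^m$ are at most $2d^4$ form a Zariski open set, by upper semicontinuity of the local degree and completeness of $\mathbb P^2$. To see that this set is nonempty, let $h(z)=1+(\zeta-1)z^{-d}$, where $\zeta^d=1$ and $\zeta\ne1$. Its critical points are $0$ and $\infty$, and $0\mapsto\infty\mapsto1\mapsto\zeta\mapsto\zeta$. So its iterates have local degree at most $d^2$. The map $h\times h$ descends through the double cover $\mathbb P^1\times\mathbb P^1\to\operatorname{Sym}^2\mathbb P^1=\mathbb P^2$ to an endomorphism of degree $d$ whose iterates have local degree at most $2d^4$.

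Hence the conclusion of Theorem A holds for all $f$ outside a countable union of proper algebraic subsets of the space of endomorphisms of degree $d$.

## References

[Bo] D. Borthwick, *Spectral Theory of Infinite-Area Hyperbolic Surfaces*, Progress in Mathematics 256, Birkhäuser, 2007.

[BD] J.-Y. Briend and J. Duval, *Deux caractérisations de la mesure d'équilibre d'un endomorphisme de $P^k(\mathbb C)$*, Publ. Math. IHÉS 93 (2001), 145–159.

[Da] S. Daurat, *Hyperbolic saddle measures and laminarity for holomorphic endomorphisms of $\mathbb P^2\mathbb C$*, arXiv:1603.08036.

[DT] H. De Thélin, *Un phénomène de concentration de genre*, Math. Ann. 332 (2005), 483–498; arXiv:math/0503260.

[DS1] T.-C. Dinh and N. Sibony, *Equidistribution speed for endomorphisms of projective spaces*, Math. Ann. 347 (2010), 613–626; arXiv:0901.3000.

[DS2] T.-C. Dinh and N. Sibony, *Super-potentials of positive closed currents, intersection theory and dynamics*, Acta Math. 203 (2009), 1–82.

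[Dr] K. Drach, *A hyperbolic area proof of the Kahn–Lyubich Covering Lemma and its generalization*, arXiv:2611.17326.

[Du1] R. Dujardin, *Laminar currents in $\mathbb P^2$*, Math. Ann. 325 (2003), 745–765.

[Du2] R. Dujardin, *A non-laminar dynamical Green current*, arXiv:1309.6656.

[FS1] J. E. Fornæss and N. Sibony, *Complex dynamics in higher dimension. I*, Astérisque 222 (1994), 201–231.

[FS2] J. E. Fornæss and N. Sibony, *Complex dynamics in higher dimension. II*, in *Modern Methods in Complex Analysis*, Ann. of Math. Studies 137 (1995), 135–182.

[Y] Z. Ye, *Hyperbolic area of Fatou components and new proofs of no-wandering-domain theorems*, arXiv:2609.23834.
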